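# Which group fairness rules can be met online? A characterization for dynamic refugee assignment

Claude

*Autonomous unpublished manuscript*

## Abstract

A group fairness rule says what each group of refugees is owed once the year's arrivals are known, yet refugees must be placed as they arrive. Freund, Lykouris, Paulson, Sturt and Weng gave sufficient conditions for meeting such a rule online and showed that some feasible rules cannot be met. We determine exactly which rules can. For a fixed number of groups and any rule that ignores the order of arrivals, vanishing regret is achievable if and only if the requirements remain asymptotically feasible when each large group takes its requirement from a separate, independent year. When this test fails, its gap equals the best achievable regret. In both cases, a bid-price policy fixed before the first arrival is optimal among all online algorithms. Groups may intersect or be arbitrarily small, families may span several groups, and requirements may be discontinuous or concern percentiles. We also give tight bounds on the confidence level beyond which adaptivity stops helping, and we extend the optimality of static policies to very many groups when no single arrival is pivotal. The main tool is a new inequality for symmetric events conditioned on most of an i.i.d. sample.

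## 1 Introduction

Resettlement agencies increasingly use predicted employment probabilities to decide where arriving refugees should live [BFH+18, AGP+24, BP24]. Each location has a yearly capacity, and each placement is final. Maximizing total employment under these constraints can produce large gains, but the gains may bypass groups defined by origin, age or education.

Freund, Lykouris, Paulson, Sturt and Weng [FLP+23] proposed a framework for this concern. A policy maker writes down a *fairness rule*, which maps the full year of arrivals to a minimum requirement for each group. An online algorithm then tries to meet all requirements with high probability, without knowing what they will turn out to be.

This division of labor works only if the policy maker can tell which rules an algorithm is able to honor. For disjoint groups and requirements on average scores, [FLP+23] show that feasibility in hindsight and low sensitivity to individual arrivals suffice. They also exhibit two feasible rules that defeat every algorithm, one being MaxMin in the presence of a rare group. For other rules, it was unknown whether a better algorithm could succeed where theirs have no guarantee. They leave intersectional groups, mixed families and percentile requirements open.

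We answer the underlying question: *which fairness rules can be met online, and what is the least possible loss for those that cannot?*

### 1.1 Our contributions

Our results concern *anonymous* rules, whose requirements do not depend on the order of arrivals.

**Our characterization.** Feasibility in hindsight asks that the requirements of a single year be compatible. We show that the exact condition for online achievability is compatibility *across* years (Theorem 1). Draw an independent year for each large group, compute that group's requirement from it, and check whether the resulting vector can be met in expectation. The rule admits vanishing regret exactly when this check succeeds, up to vanishing error, with probability tending to one. More generally, the amount by which it fails is the optimal limiting regret.

For example, a rule that awards a scarce location to the larger of two equally likely groups is feasible in every year. With separate years, both groups win with probability about $1/4$, so the rule fails the check.

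The theorem covers both the distribution-dependent and the distribution-independent guarantees of [FLP+23]. It also covers the three extensions they leave open (Corollary 1).

**Our algorithm.** One policy, Quantile Bid Price Control (QBP), attains the optimal limiting regret for every anonymous rule. It computes bid prices once, aiming at an upper quantile of each requirement, and gives members of small groups their first choice. Neither re-solving nor any other way of tracking the requirements can improve the limit. Static policies remain optimal for every anonymous loss that is Lipschitz in finitely many average outcomes (Theorem 4).

**The value of adaptivity.** Adaptivity can help if a fixed failure probability is tolerated, and we quantify this. Suppose an algorithm beats the static benchmark at quantile level $\delta$ by a margin $\epsilon$. With $G$ groups, it must fail with probability at least $\delta^{O(G/\epsilon)}$. If no single arrival moves a requirement by more than about $\epsilon^2/\ln(1/\delta)$, the bound improves to $\delta^{O(1/\epsilon)}$ (Theorem 3). This makes QBP near-optimal for very large families of overlapping groups (Theorem 2). The orders $G/\epsilon$ and $1/\epsilon$ are tight, as is the threshold $\epsilon^2$ up to the logarithm (Proposition 1).

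### 1.2 Related work

**Refugee resettlement.** The closest work is [FLP+23], from which we take the model and three algorithmic ideas: amplifying scores by group multipliers, aiming above the expected requirement, and placing small groups greedily. Their impossibility proofs build specific instances in which late arrivals reverse the requirements. We show that such reversals are present, and account for the entire loss, for every anonymous rule. We do not improve their convergence rates on the rules they cover. En et al. [EFLM26] study a different, ex-ante notion of individual fairness in this application.

**Methodological connections to online packing.** Static bid prices [TvR98] and learned prices [AD15, BLM21, FSW26] are asymptotically optimal for linear or concave objectives under constraints fixed in advance. Re-solving can improve the rate [VB21]. Here the constraints are arbitrary symmetric functions of the whole sample and may fluctuate by a constant, so a law of large numbers does not identify the benchmark.

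**Fairness considerations.** Ex-post guarantees and lower bounds are known for particular objectives in rationing [MNR23], envy-free allocation [SJBY23] and prophet inequalities [DFM26]. Overlapping groups have been studied in classification [KNRW18], online learning [BL20] and online selection [ZJH+25]. We know of no earlier necessary and sufficient condition for a general class of hindsight requirements.

**Probabilistic tools.** Our lower bounds are in the spirit of reverse hypercontractivity [Bor82, MOS13, NW17], which also underlies the quantitative Arrow theorem [Mos12]. The standard inequality concerns resampled coordinates. We must instead condition on a prefix, which can rule an event out altogether. Lemma 4 handles this with a sequential coupling modeled on Marton's [Mar96]. Lemma 5 uses the usual tensorization through the reverse Minkowski inequality, as in [MOS13]. Both are proved in full.

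## 2 Model

Section 2.1 describes the assignment problem, Section 2.2 introduces groups and rules, and Section 2.3 defines achievable regret. All functions are assumed measurable.

### 2.1 The dynamic refugee assignment problem

Cases $t=1,\dots,T$ have features $\theta_t$ drawn independently from a known distribution $P$ on a standard Borel space $\Theta$. We call $\omega=(\theta_1,\dots,\theta_T)$ a path, or a year. There are $M$ locations. Location $j$ accepts at most $s_j\in\{1,\dots,T\}$ cases, and $\sum_j s_j\ge T$. Write $\hat s_j=s_j/T$ and $\hat s_{\min}=\min_j\hat s_j$. A case has score $w_j(\theta)\in[0,1]$ at location $j$.

An online algorithm assigns case $t$ to a location $J_t$ with remaining capacity, using $\theta_1,\dots,\theta_t$ and an independent random seed. A *fractional assignment* is an array $z_{tj}\ge0$ with $\sum_jz_{tj}=1$ and $\sum_tz_{tj}\le s_j$.

### 2.2 Groups and fairness rules

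A case is a family of at most $b$ people. There are $G$ groups, which may overlap arbitrarily. Let $a_g(\theta)\in\{0,1/b,\dots,1\}$ be the number of the case's members in group $g$, divided by $b$. Put $p_g=\mathbb E[a_g(\theta)]>0$ and $N_g=\sum_ta_g(\theta_t)$.

A fairness rule gives each group a *requirement* $O_g:\Theta^T\to[0,1]$ and a *shortfall function* $\ell_g(o,\theta,j)\in[-1,1]$ that is nondecreasing in the level $o\in[0,1]$. The group regret and the maximum regret are

$$R_g=\frac1{N_g}\sum_{t=1}^Ta_g(\theta_t)\,\ell_g\big(O_g(\omega),\theta_t,J_t\big),\qquad R=\max\{0,\max_gR_g\},$$

with $R_g=0$ when $N_g=0$. Requirements are *ex-post feasible* if, on every path, some fractional assignment makes all their regrets nonpositive.

**Example 1 (Average scores).** With $\ell_g=o-w_j(\theta)$, the quantity $R_g$ is the ex-post $g$-regret of [FLP+23].

**Example 2 (Percentiles).** With $\ell_g=\mathbf 1\{w_j(\theta)<o\}-0.1$, we have $R_g\le0$ exactly when at most 10% of the group scores below $O_g(\omega)$.

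**Example 3 (Global objective).** Let $O^\star(\omega)$ be the best average score of a fractional assignment that meets the group requirements. Add the population as one more group, with $a_g\equiv1$ and shortfall $o-w_j(\theta)$. The requirement $\mathbb E[O^\star]$ gives the global regret of [FLP+23]. We also allow the pathwise benchmark $O^\star(\omega)$.

A function or event is *symmetric* if it is invariant under permutations of the arrivals. A rule is *anonymous* if every $O_g$ is symmetric, and we assume this throughout. Some such restriction is needed, because the averages produced by any deterministic online algorithm form a rule that this algorithm meets. The *influence* of $O_g$ is the largest change caused by replacing one arrival.

Given a threshold $\rho\in(0,1]$, a group is *large* if $p_g\ge\rho$ and *small* otherwise. Let $\mathcal L$ be the set of large groups. We make the following assumption only when small groups exist.

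**Assumption 1.** Each case has a *first choice* $j^\star(\theta)$ that minimizes $\ell_g(o,\theta,\cdot)$ for all $o$ and all $g$ with $a_g(\theta)>0$. On every path, sending all cases to their first choices, regardless of capacity, gives every small group nonpositive regret.

In Examples 1–3 the first choice is the location with the highest score, and the second condition follows from ex-post feasibility.

### 2.3 Achievable regret

A *family* of instances consists of a set $\mathcal I_T$ of instances for each horizon $T$. It is *regular* if $G$, $M$, $b$ and $1/\hat s_{\min}$ are bounded over the family. An algorithm, which knows the instance, *achieves regret $r$* if

$$\lim_{T\to\infty}\ \sup_{\mathcal I_T}\ \Pr\{R>r+\xi\}=0\qquad\text{for every }\xi>0.$$

Take $r=0$. Fixing $P$ gives the distribution-dependent vanishing regret of [FLP+23]. Letting $P$ range over a class gives their distribution-independent vanishing regret.

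## 3 Characterization of Achievable Fairness Rules

In this section we define a static benchmark and state our main results. From now on, $\epsilon\in(0,1/3]$ satisfies $\epsilon T\ge1$, and

$$\eta=2\exp(-\epsilon^2\rho T/4).$$

### 3.1 The fluid gap

A *lottery* $\pi$ maps each feature vector to a distribution over locations. Let $\Pi$ be the set of lotteries with $\mathbb E[\pi_j(\theta)]\le\hat s_j$ for all $j$. For levels $o=(o_g)_{g\in\mathcal L}$, define

$$F_g(\pi,o_g)=\frac1{p_g}\mathbb E\Big[a_g(\theta)\sum_j\pi_j(\theta)\ell_g(o_g,\theta,j)\Big],\qquad \Gamma(o)=\min_{\pi\in\Pi}\max\Big\{0,\max_{g\in\mathcal L}F_g(\pi,o_g)\Big\}.$$

The *fluid gap* $\Gamma(o)$ is nondecreasing in each level. Its sample counterpart, for a fractional assignment $z$, is built from

$$S_g=\frac1{p_gT}\sum_{t,j}z_{tj}\,a_g(\theta_t)\,\ell_g(o_g,\theta_t,j).$$

The next lemma is standard duality (proof in Appendix A).

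**Lemma 1.** Fix levels $o$.

(a) There are $\lambda\ge0$ with $\sum_{g\in\mathcal L}\lambda_g\le1$ and $\mu\ge0$ with $\min_j\mu_j=0$ such that

$$\Gamma(o)=\mathbb E\big[\min_jc_j(\theta)\big]-\sum_j\mu_j\hat s_j,\qquad c_j(\theta)=\mu_j+\sum_{g\in\mathcal L}\frac{\lambda_g}{p_g}a_g(\theta)\ell_g(o_g,\theta,j).$$

Every optimal lottery is almost surely supported on the minimizers of $c_j(\theta)$.

(b) With probability at least $1-\eta$, every fractional assignment satisfies $\max\{0,\max_{g\in\mathcal L}S_g\}\ge\Gamma(o)-\epsilon$.

For $\delta\in(0,1)$, let $q_g(\delta)=\inf\{o\in[0,1]:\Pr\{O_g>o\}\le\delta\}$ be the upper $\delta$-quantile of the requirement. It satisfies

$$\Pr\{O_g>q_g(\delta)\}\le\delta\le\Pr\{O_g\ge q_g(\delta)\}.\tag{1}$$

Write $\Gamma_\delta=\Gamma(q(\delta))$. Finally, draw independent years $\omega^g$ for $g\in\mathcal L$, and define the *decoupled requirements* $\widetilde O=(O_g(\omega^g))_{g\in\mathcal L}$.

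### 3.2 Main results

**Theorem 1.** Consider a regular family of instances, let $\rho=T^{-1/2}$, and let $r\ge0$. The following are equivalent.

1. Some online algorithm achieves regret $r$.
2. For every $\xi>0$, $\sup_{\mathcal I_T}\Pr\{\Gamma(\widetilde O)>r+\xi\}\to0$.
3. For every $\delta\in(0,1)$, $\limsup_{T}\sup_{\mathcal I_T}\Gamma_\delta\le r$.
4. QBP achieves regret $r$.

In particular, the least achievable regret is

$$r^\star=\lim_{\delta\downarrow0}\ \limsup_{T\to\infty}\ \sup_{\mathcal I_T}\ \Gamma_\delta .$$

Condition 2 involves only the marginal law of each requirement. The correlation between requirements, which can make a rule feasible in hindsight, is therefore of no use online. The theorem assumes no continuity or concentration of the requirements, and no joint feasibility.

Intersecting attributes can create many groups. Our second result is non-asymptotic and depends on their number only logarithmically.

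**Theorem 2.** Let $0<\delta\le1/(2G)$ and $L=\ln(1/\delta)$. Suppose that

- every shortfall function is 1-Lipschitz in the level;
- every requirement has influence at most $\epsilon^2/(100L)$;
- $p_gT\ge420L/\epsilon^3$ for all $g$, and $s_j\ge8\epsilon^{-2}\ln(M/\delta)$ for all $j$.

If some online algorithm has $\Pr\{R>r\}\le\delta^{101/\epsilon}$, then QBP with parameters $\delta$ and $\rho=\min_gp_g$ has

$$\Pr\{R>r+13\epsilon\}\le(G+2)\delta .$$

For instance, fix $\epsilon$ and let $\delta$ be an inverse polynomial in $T$. The theorem then covers polynomially many overlapping groups, each of expected size $\Omega(\log T)$. Both theorems are proved in Section 5.3.

## 4 Algorithm with Optimal Limiting Regret

In this section we define QBP and bound its regret by the fluid gap.

### 4.1 Quantile Bid Price Control

Call a case *protected* if it has a member in a small group. Let $\sigma$ be the probability that a case is protected, and put $\nu=\sigma/\hat s_{\min}$. We assume $\nu<1$. Since $\sigma\le bG\rho$, this holds for large $T$ in Theorem 1, and $\nu=0$ in Theorem 2.

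> **Algorithm 1: Quantile Bid Price Control**, with parameters $\rho$ and $\delta$
>
> 1. Compute a lottery $\pi$ that attains $\Gamma_\delta$.
> 2. For each case $t$, choose a wanted location $W_t$. If the case is protected, set $W_t=j^\star(\theta_t)$. Otherwise draw $W_t$ from $\pi(\theta_t)$ with probability $1-\nu$, and from the filler distribution defined below with probability $\nu$.
> 3. Assign the case to $W_t$ if it has room, and otherwise to any location with room.

Let $l_j$ be the probability that a case wants $j$ either as a protected case or through $\pi$. Then $l_j\le\sigma+(1-\nu)\hat s_j\le\hat s_j$. The filler distribution is proportional to $\hat s_j-l_j$. It is used with probability $\nu(1-\sigma)=1-\sum_jl_j\le\sum_j(\hat s_j-l_j)$, so the overall lottery for $W_t$ belongs to $\Pi$.

By Lemma 1(a), $\pi$ is a bid-price rule with randomized tie-breaking. For average scores, it maximizes $\big(\sum_g\lambda_ga_g(\theta)/p_g\big)w_j(\theta)-\mu_j$. The amplifiers of [FLP+23] thus add up over the groups to which a case belongs.

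In Theorem 1, QBP selects the $\delta\in\{1/2,1/3,\dots,1/T\}$ that minimizes $\delta+(\Gamma_\delta-r)_+$. For the goal of vanishing regret, it needs no tuning.

### 4.2 Performance guarantee

**Lemma 2.** Let $G_{\rm small}$ be the number of small groups. For every integer $1\le k\le\epsilon T$, QBP satisfies

$$\Pr\{R>\Gamma_\delta+2\nu+6\epsilon\}\le G\delta+3G\eta+Me^{-\hat s_{\min}k^2/(2T)}+\frac{G_{\rm small}\,k}{\epsilon T}.$$

The four terms bound the probabilities of an unusually high requirement, an atypical sample, a location filling before the last $k$ periods, and a small group arriving disproportionately late. The proof is in Appendix B.

## 5 Lower Bounds for All Online Algorithms

In this section we show that no online algorithm can reliably beat $\Gamma_\delta$. Let $k=\lfloor\epsilon T\rfloor\ge\epsilon T/2$, and let $Y=(\theta_1,\dots,\theta_{T-k})$ be the *prefix*. We assume $\mathcal L\neq\emptyset$, since otherwise $\Gamma=0$ and the bounds are trivial.

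**Theorem 3.** Let $0<\delta\le1/2$. Every online algorithm satisfies the following.

(a) $\Pr\{R\ge\Gamma_\delta-7\epsilon\}\ge\delta^{132G/\epsilon}-4G\eta$.

(b) Suppose also that $\delta\le1/(2G)$, that the shortfall functions are 1-Lipschitz in the level, and that the requirements have influence at most $\epsilon^2/(100\ln(1/\delta))$. Then $\Pr\{R\ge\Gamma_\delta-7\epsilon\}\ge\delta^{100/\epsilon}-4G\eta$.

The proof uses only that the first $T-k$ cases are placed before the last $k$ are seen. The bounds therefore hold even for an algorithm that is shown the entire prefix in advance.

### 5.1 From assignment to prediction

If the levels $o$ are jointly infeasible, then the placements of the prefix must leave some group behind. To succeed, the algorithm has to predict a group whose requirement will be low.

**Lemma 3.** For all levels $o$, every online algorithm satisfies

$$\Pr\{R\ge\Gamma(o)-6\epsilon\}\ \ge\ \mathbb E\Big[\min_{g\in\mathcal L}\Pr\{O_g\ge o_g\mid Y\}\Big]-3G\eta .$$

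*Proof.* Call a path *typical* if the conclusion of Lemma 1(b) holds and every large group satisfies

$$N_g\le(1+\epsilon)p_gT,\qquad\sum_{t>T-k}a_g(\theta_t)\le2\epsilon p_gT .$$

By Lemma 1 and Fact 1 in Appendix A, a path is atypical with probability at most $3G\eta$.

Fix the prefix and the seed. This fixes the first $T-k$ placements. Call a completion of the prefix *good* if it is typical and the algorithm has $R<\Gamma(o)-6\epsilon$ on it. We claim that some large group $g$ has no good completion with $O_g\ge o_g$.

Suppose instead that each large $g$ has such a completion $\omega^g$. Let $r<\Gamma(o)-6\epsilon$ be the largest value of $R$ on these paths, and evaluate $S_g$ at the algorithm's assignment. Since $\ell_g$ is monotone and $0\le r\le1$,

$$S_g(\omega^g)\le\frac{N_g(\omega^g)}{p_gT}\,r\le r+\epsilon .$$

Let $\omega$ be any one of these paths. The paths $\omega$ and $\omega^g$ share their first $T-k$ arrivals and placements, and both are typical. Hence $S_g(\omega)\le S_g(\omega^g)+4\epsilon\le r+5\epsilon$ for every large $g$. As $r+5\epsilon<\Gamma(o)-\epsilon$, this contradicts the typicality of $\omega$, and the claim follows.

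Given the prefix and the seed, the path is thus not good with probability at least $\min_{g\in\mathcal L}\Pr\{O_g\ge o_g\mid Y\}$. Take expectations and subtract the probability of an atypical path. ∎

### 5.2 Symmetric events remain possible until the end

The next lemma is the core of the paper. Given several symmetric events, an observer of the prefix cannot name, with near certainty, even one that will fail to occur.

**Lemma 4.** For symmetric events $B_1,\dots,B_n\subseteq\Theta^T$ of positive probability,

$$\mathbb E\Big[\min_i\Pr(B_i\mid Y)\Big]\ \ge\ \frac1{8n}\prod_{i=1}^n\Pr(B_i)^{65T/k}-e^{-k/6}.$$

The bound does not depend on $\Theta$ or $P$. Its main term depends on $T$ only through the unseen fraction $k/T$.

*Proof sketch.* By symmetry, we may hide a random set of arrivals instead of the last $k$. We then generate $n$ paths together, the $i$th conditioned on $B_i$, and hide every arrival on which they might disagree. All $n$ paths look the same to the observer, so one of them lies in the event the observer names. The cost of this change of measure is controlled by the total relative entropy $\sum_i\ln(1/\Pr(B_i))$. The full proof is in Appendix C.1.

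Lemma 4 may rely on rare prefixes. When no single arrival is pivotal, typical prefixes suffice (proof in Appendix C.2).

**Lemma 5.** Let $0<\delta\le1/2$. Let $f:\Theta^T\to[0,1]$ be symmetric with influence at most $\epsilon^2/(100\ln(1/\delta))$, and suppose $\Pr\{f\ge q\}\ge\delta$. Then, with probability at least $1-\delta$ over $Y$,

$$\Pr\{f\ge q-\epsilon\mid Y\}\ge2\delta^{100/\epsilon}.$$

*Proof of Theorem 3.* For (a), apply Lemma 3 with $o=q(\delta)$, and Lemma 4 with $B_g=\{O_g\ge q_g(\delta)\}$. By (1), the expectation in Lemma 3 is at least $\delta^{130G/\epsilon}/(8G)-e^{-\epsilon T/12}$. The claim follows from $\delta^{2G/\epsilon}\le1/(8G)$ and $e^{-\epsilon T/12}\le\eta$.

For (b), apply Lemma 3 with $o_g=(q_g(\delta)-\epsilon)_+$. The Lipschitz assumption gives $\Gamma(o)\ge\Gamma_\delta-\epsilon$. By Lemma 5 and a union bound, the expectation in Lemma 3 is at least $(1-G\delta)\cdot2\delta^{100/\epsilon}\ge\delta^{100/\epsilon}$. ∎

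### 5.3 Proofs of the main results

*Proof of Theorem 1.* For fixed $\epsilon$, we have $\eta\to0$ because $\rho T=\sqrt T$.

$(1\Rightarrow3)$. Since $\Gamma_\delta$ is nonincreasing in $\delta$, it suffices to treat $\delta\le1/2$. Suppose that $\Gamma_\delta>r+8\epsilon$ on instances with arbitrarily large $T$. On these instances, Theorem 3(a) keeps $\Pr\{R>r+\epsilon\}$ bounded away from zero for every algorithm.

$(3\Rightarrow4)$. Condition 3 implies that the minimum of $\delta+(\Gamma_\delta-r)_+$ tends to zero uniformly over $\mathcal I_T$. So does $\nu\le bG\rho/\hat s_{\min}$. Apply Lemma 2 with $k=\lfloor T^{2/3}\rfloor$ and an arbitrary fixed $\epsilon$. All four error terms tend to zero.

$(4\Rightarrow1)$. This is immediate.

$(2\Leftrightarrow3)$. By (1), independence and the monotonicity of $\Gamma$,

$$\Pr\{\Gamma(\widetilde O)>\Gamma_\delta\}\le G\delta,\qquad\Pr\{\Gamma(\widetilde O)\ge\Gamma_\delta\}\ge\delta^G .$$

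The first inequality gives $3\Rightarrow2$ on letting $\delta\downarrow0$. The second gives $2\Rightarrow3$. ∎

*Proof of Theorem 2.* The bound on group sizes gives $4G\eta\le8G\delta^{105/\epsilon}\le\delta^{104/\epsilon}$. By Theorem 3(b), every algorithm has

$$\Pr\{R\ge\Gamma_\delta-7\epsilon\}\ge\delta^{100/\epsilon}-\delta^{104/\epsilon}>\delta^{101/\epsilon}.$$

The hypothesis therefore forces $\Gamma_\delta\le r+7\epsilon$. Now apply Lemma 2 with $k=\lfloor\epsilon T\rfloor$. There are no small groups, $3G\eta\le\delta$, and the capacity term is at most $M\exp(-\epsilon^2\min_js_j/8)\le\delta$. ∎

## 6 Consequences and Tightness

In this section we apply the characterization, show that our exponents are optimal, and extend the result beyond minimum requirements. Deferred proofs are in Appendix D.

### 6.1 Intersectional groups, families and percentiles

**Corollary 1.** Consider a regular family in which the population is a group with requirement $O^\star(\omega)$ or $\mathbb E[O^\star]$. Suppose that

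- the requirements of the other groups are ex-post feasible;
- the variances of those requirements tend to zero, uniformly over large groups and instances;
- the functions $o\mapsto F_g(\pi,o)$ are uniformly equicontinuous over lotteries, large groups and instances.

Then QBP achieves regret $0$.

The last condition always holds for average scores. It holds for percentiles when the scores within each group have uniformly bounded densities. By the Efron–Stein inequality, the variance condition holds whenever the influence is $o(T^{-1/2})$. Corollary 1 thus gives vanishing regret in the three settings left open in [FLP+23], with capacities counted in cases. It does so even against the pathwise optimum $O^\star(\omega)$.

### 6.2 An exact regret for MaxMin

The MaxMin rule gives all nonempty groups the largest common average score that is feasible in hindsight. Take two locations of capacity $T/2$ and three disjoint groups. Group $C$ has probability $c/T$ for a constant $c>0$, and scores $(0,0)$. Groups $A$ and $B$ share the remaining probability equally, and have scores $(1,\frac14)$ and $(\frac14,0)$. The population has requirement $\mathbb E[O^\star]$.

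With limiting probability $e^{-c}$, group $C$ is empty, and both the MaxMin value and $O^\star$ tend to $\frac14$. Otherwise the MaxMin value is $0$ and $O^\star$ tends to $\frac12$. For $\delta<e^{-c}$, the limiting levels are therefore $\frac14$ for $A$ and $B$, and $\frac12-\frac14e^{-c}$ for the population.

Give location 1 to a fraction $y$ of $B$ and a fraction $1-y$ of $A$. Group $A$ then has no shortfall, group $B$ has shortfall $(1-y)/4$, and the population has shortfall $(y-e^{-c})/4$. Optimizing over $y$, Theorem 1 yields

$$r^\star=\frac{1-e^{-c}}8 .$$

### 6.3 The exponents are optimal

**Proposition 1.** There are constants $\delta_0,\gamma_0>0$ with the following property. Let $\gamma\le\gamma_0$ with $1/(2\gamma)$ an integer, and let $T\to\infty$ along multiples of $1/\gamma$.

(a) For every $G\ge18$, there is an anonymous rule on $G$ disjoint groups with influence at most $6\gamma^2$ such that, for large $T$, $\Gamma_\delta=\gamma/3$ for all $\delta\le\delta_0$. Yet an online algorithm has $\Pr\{R>0\}\le e^{-G/(12\gamma)}+o(1)$.

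(b) For every $\delta\le e^{-5}$, there is an anonymous rule on two groups with influence at most $3\gamma/\sqrt T$ such that $\Gamma_\delta=\gamma/3$ for large $T$. Yet an online algorithm has $\Pr\{R>0\}\le\delta^{1/(10\gamma)}+o(1)$.

Take $\epsilon=\gamma/24$, so that $\Gamma_\delta-7\epsilon>0$. Part (a) shows that the exponent $G/\epsilon$ in Theorem 3(a) is optimal for constant $\delta$. It also shows that Theorem 3(b) fails for large $G$ if the influence may be a large constant times $\epsilon^2$.

Part (b) shows that the exponent $1/\epsilon$ in Theorem 3(b) is optimal. By Theorem 1, its rule has $r^\star=\gamma/3>0$, so influence $O(T^{-1/2})$ does not guarantee vanishing regret.

### 6.4 Criteria other than minimum requirements

Parity and envy constraints compare groups with one another. To cover them, let $v(\theta,j)\in[0,1]^d$ be any vector of statistics, and call $x=\frac1T\sum_tv(\theta_t,J_t)$ the *outcome*. Let $\Lambda(\omega,x)$ be a loss that is symmetric in $\omega$ and 1-Lipschitz in $x$ for the maximum norm. A *static policy* draws wanted locations from a fixed lottery in $\Pi$ and follows step 3 of Algorithm 1.

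**Theorem 4.** For all $\epsilon,\delta\in(0,1/3]$, there are $\delta'>0$ and $T_0$, depending only on $\epsilon,\delta,d,M,\hat s_{\min}$, with the following property. If $T\ge T_0$ and some online algorithm has $\Pr\{\Lambda(\omega,x)>r\}\le\delta'$, then some static policy has $\Pr\{\Lambda(\omega,x)>r+5\epsilon\}\le2\delta$.

## 7 Conclusions

An anonymous fairness rule can be met online exactly when its requirements are compatible across independent years. Whenever any algorithm can meet it, static bid prices can. A policy maker can therefore assess a proposed rule by simulating years and solving a static program, without designing a dynamic algorithm.

Several questions remain open.

- We determine the limit of the regret, but not its rate of convergence for each rule.
- We assume i.i.d. arrivals from a known distribution. A characterization for unknown or seasonal distributions would also have to account for what can be learned in time.
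- With many groups and pivotal arrivals, Proposition 1(a) shows that adaptivity does help at high confidence. We do not know a simple optimal policy in that regime.

## Appendix A. Concentration and Duality (Lemma 1)

We use two standard forms of Bernstein's inequality.

**Fact 1.** Let $X_1,\dots,X_n$ be i.i.d., with $n\le T$, $|X_t|\le1$ and $\mathbb E[X_t^2]\le p$ for some $p\ge\rho$. Then $\Pr\{|\sum_t(X_t-\mathbb EX_t)|>\epsilon pT\}\le\eta$.

**Fact 2.** If $K$ is binomial with mean at most $m$, then $\Pr\{K\ge m+x\}\le\exp(-x^2/(2m+2x/3))$ for $x>0$. In particular, $\Pr\{K\ge2m\}\le e^{-m/3}$.

*Proof of Lemma 1.* (a) The lotteries form a weakly compact convex subset of $L^2(P)^M$. The maps $\pi\mapsto F_g(\pi,o_g)$ and $\pi\mapsto\mathbb E\pi_j$ are linear and continuous, and $\Pi$ contains the lottery proportional to the capacities. So the minimum defining $\Gamma(o)$ is attained. By Sion's minimax theorem,

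$$\Gamma(o)=\sup_{\lambda,\mu}\min_\pi\Big[\sum_g\lambda_gF_g(\pi,o_g)+\sum_j\mu_j(\mathbb E\pi_j-\hat s_j)\Big]=\sup_{\lambda,\mu}\Big[\mathbb E\min_jc_j(\theta)-\sum_j\mu_j\hat s_j\Big],$$

where $\lambda,\mu\ge0$, $\sum_g\lambda_g\le1$, and $\pi$ ranges over all lotteries.

Since $\sum_j\hat s_j\ge1$, subtracting $\min_j\mu_j$ from every price does not decrease the last objective. Assume then that $\min_j\mu_j=0$. Put $\phi(\theta)=\min_jc_j(\theta)$ and $A(\theta)=\sum_g\lambda_ga_g(\theta)/p_g$. We have

$$|\phi|\le A\le1/\rho,\qquad\mathbb EA\le1.\tag{2}$$

The objective is thus at most $1-\sum_j\mu_j\hat s_j$. We may restrict $\mu$ to a compact set, so the supremum is attained.

For an optimal lottery $\pi$,

$$\Gamma(o)\ge\mathbb E\sum_j\pi_j(\theta)c_j(\theta)-\sum_j\mu_j\hat s_j\ge\mathbb E\phi-\sum_j\mu_j\hat s_j=\Gamma(o).$$

Equality forces $\pi$ to be supported on the minimizers.

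(b) By (2), Fact 1 applies to $X_t=\rho\phi(\theta_t)$ with $p=\rho$. With probability at least $1-\eta$, we get $\frac1T\sum_t\phi(\theta_t)\ge\mathbb E\phi-\epsilon$. On this event, every fractional assignment satisfies

$$\max\{0,\max_gS_g\}\ge\sum_g\lambda_gS_g=\frac1T\sum_{t,j}z_{tj}\big(c_j(\theta_t)-\mu_j\big)\ge\frac1T\sum_t\phi(\theta_t)-\sum_j\mu_j\hat s_j\ge\Gamma(o)-\epsilon.\qquad∎$$

## Appendix B. Guarantee for QBP (Lemma 2)

*Capacities.* The pairs $(\theta_t,W_t)$ are i.i.d., and $\Pr\{W_t=j\}\le\hat s_j$. Apply Fact 2 with $m=\hat s_j(T-k)$ and $x=\hat s_jk$, and take a union bound over $j$. Except with probability $Me^{-\hat s_{\min}k^2/(2T)}$, each location $j$ is wanted by at most $s_j$ of the first $T-k$ cases. On this event,

$$J_t=W_t\quad\text{for all }t\le T-k.\tag{3}$$

*Large groups.* Fix a large group $g$ and put $X_t=a_g(\theta_t)\ell_g(q_g(\delta),\theta_t,W_t)$. A first choice is no worse for $g$ than a draw from $\pi$, and the filler is used with conditional probability at most $\nu$. Hence $\mathbb EX_t\le p_g(\Gamma_\delta+2\nu)$. By (1) and Fact 1, all of the following hold except with probability $\delta+3\eta$:

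$$O_g\le q_g(\delta),\qquad\sum_tX_t\le p_gT(\Gamma_\delta+2\nu+\epsilon),\qquad\sum_{t>T-k}a_g(\theta_t)\le2\epsilon p_gT,\qquad N_g\ge(1-\epsilon)p_gT.$$

Together with (3), these give

$$N_gR_g\le\sum_tX_t+2\sum_{t>T-k}a_g(\theta_t)\le p_gT(\Gamma_\delta+2\nu+5\epsilon).$$

If $R_g>0$, it follows that $(1-\epsilon)R_g\le\Gamma_\delta+2\nu+5\epsilon$. Since $R_g\le1$, we obtain $R_g\le\Gamma_\delta+2\nu+6\epsilon$.

*Small groups.* Every case with a member in a small group $g$ wants its first choice. By Assumption 1 and (3),

$$R_g\le\frac2{N_g}\sum_{t>T-k}a_g(\theta_t),$$

where the right side is $0$ if $N_g=0$. By exchangeability, the right side has mean at most $2k/T$. By Markov's inequality, it exceeds $6\epsilon$ with probability at most $k/(\epsilon T)$. A union bound completes the proof. ∎

## Appendix C. Conditioning Symmetric Functions on a Prefix (Section 5.2)

Both proofs use the following *reference experiment*. Put $\beta=k/(2T)$. Draw $\omega\sim P^T$ and, independently, i.i.d. flags $\zeta_t\in\{0,1\}$ with mean $\beta$. Arrival $t$ is *hidden* if $\zeta_t=1$. Let $Z$ consist of the flags and the arrivals that are not hidden, and let $K=\sum_t\zeta_t$, which has mean $k/2$.

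Write $Y_m=(\theta_1,\dots,\theta_{T-m})$, so that $Y=Y_k$. Fix flags with $K=m$. By symmetry, the conditional expectations of symmetric functions given $Z$ have the same joint law as those given $Y_m$.

### C.1 Arbitrary symmetric events (Lemma 4)

*Step 1: reduction to the reference experiment.* Let $\psi(m)=\mathbb E[\min_i\Pr(B_i\mid Y_m)]$. The minimum is concave, so $\psi$ is nondecreasing by Jensen's inequality. Let $I=I(Z)$ be the first index that minimizes $\Pr(B_i\mid Z)$. By Fact 2,

$$\Pr\{\omega\in B_I\}=\mathbb E[\psi(K)]\le\psi(k)+e^{-k/6}.\tag{4}$$

It remains to bound the left side from below. Put $D=\sum_i\ln(1/\Pr(B_i))$.

*Step 2: a coupling.* Under a new probability measure $Q$, we generate flags $\zeta_t$ and $n$ paths $X^1,\dots,X^n$, one period at a time. Let $\mathcal F_t$ be the joint history up to period $t$. Define

$$f_{i,t}(\theta)=\frac{\Pr(B_i\mid X^i_1,\dots,X^i_{t-1},\theta)}{\Pr(B_i\mid X^i_1,\dots,X^i_{t-1})},\qquad m_t(\theta)=\min_if_{i,t}(\theta).$$

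Here the conditional probabilities are those of $P^T$. So $f_{i,t}$ is the density, with respect to $P$, of the next arrival when the path is conditioned on $B_i$. In period $t$ we proceed as follows.

- With probability $(1-\beta)\int m_t\,dP$, set $\zeta_t=0$. Give all paths the same arrival, drawn with density proportional to $m_t$.
- Otherwise set $\zeta_t=1$. Draw the $X^i_t$ independently, with densities proportional to $f_{i,t}-(1-\beta)m_t$.

Given $\mathcal F_{t-1}$, the arrival $X^i_t$ has density $f_{i,t}$. Hence $X^i$ has law $P^T(\cdot\mid B_i)$. Almost surely, $X^i\in B_i$ and $\prod_tf_{i,t}(X^i_t)=1/\Pr(B_i)$. All $n$ paths give the same value of $Z$.

Given $\mathcal F_{t-1}$ and $X^i_t=\theta$, the flag equals $1$ with probability

$$\beta_{i,t}(\theta)=1-(1-\beta)\frac{m_t(\theta)}{f_{i,t}(\theta)}.$$

The conditional density of $(\zeta_t,X^i_t)$ with respect to its reference law is therefore $f_{i,t}(X^i_t)\,c_{i,t}$, where

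$$c_{i,t}=\frac{\beta_{i,t}(X^i_t)}{\beta}\ \text{ if }\zeta_t=1,\qquad c_{i,t}=\frac{1-\beta_{i,t}(X^i_t)}{1-\beta}\ \text{ if }\zeta_t=0.$$

Put $C_i=\prod_tc_{i,t}$.

*Step 3: change of measure.* Let $E$ be an event of the reference experiment. Let $U_t$ be its reference probability given the first $t$ flags and arrivals, evaluated along $(\zeta,X^i)$. Then

$$U_t\Big/\prod_{s\le t}f_{i,s}(X^i_s)\,c_{i,s}$$

is a $Q$-supermartingale. Indeed, dividing by the conditional density turns the conditional expectation into a reference integral over the set where that density is positive. Comparing $t=0$ with $t=T$ gives

$$\Pr(E)\ge\mathbb E_Q\Big[\mathbf 1\{(\zeta,X^i)\in E\}\,\frac{\Pr(B_i)}{C_i}\Big].$$

Apply this to $E=\{I=i,\ \omega\in B_i\}$ and sum over $i$. The index $I$ is the same for all paths, and $\Pr(B_i)\ge e^{-D}$. Therefore

$$\Pr\{\omega\in B_I\}\ge e^{-D}\,\mathbb E_Q\Big[\frac1{\max_iC_i}\Big].\tag{5}$$

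*Step 4: bounding the likelihood ratios.* We have $\beta_{i,t}-\beta=(1-\beta)(1-m_t/f_{i,t})$. Integrating over $\{f_{i,t}>0\}$,

$$\mathbb E_Q[c_{i,t}\mid\mathcal F_{t-1}]=1+\int f_{i,t}\frac{(\beta_{i,t}-\beta)^2}{\beta(1-\beta)}\,dP\le1+\frac1\beta\int\frac{(f_{i,t}-m_t)^2}{f_{i,t}}\,dP .$$

Pointwise,

$$\frac{(f_{i,t}-m_t)^2}{f_{i,t}}\le4\big(\sqrt{f_{i,t}}-\sqrt{m_t}\big)^2\le8\sum_{l=1}^n\big(\sqrt{f_{l,t}}-1\big)^2 .$$

For the second inequality, either $m_t=f_{i,t}$ and its left side vanishes, or $m_t=f_{l,t}$ for some $l\ne i$.

Every probability density $f$ satisfies $\int(\sqrt f-1)^2dP\le\int f\ln f\,dP$. Define the $\mathcal F_{t-1}$-measurable quantity $V_t=\sum_l\int f_{l,t}\ln f_{l,t}\,dP\ge0$, and put $V=\sum_tV_t$. We have shown that $\mathbb E_Q[c_{i,t}\mid\mathcal F_{t-1}]\le e^{8V_t/\beta}$. It follows that

$$\mathbb E_Q\big[C_ie^{-8V/\beta}\big]\le1 .$$

Moreover, $\mathbb E_Q[V]=\sum_l\mathbb E_Q\big[\ln\prod_tf_{l,t}(X^l_t)\big]=D$.

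By Markov's inequality, each of the events $\{V>4D\}$ and $\{\max_iC_i>4ne^{8V/\beta}\}$ has probability at most $1/4$. So $\max_iC_i\le4ne^{32D/\beta}$ with probability at least $1/2$. Inequality (5) now gives

$$\Pr\{\omega\in B_I\}\ge\frac1{8n}e^{-D(1+64T/k)}\ge\frac1{8n}e^{-65DT/k}.$$

Combining this with (4) proves the lemma. ∎

### C.2 Functions with small influence (Lemma 5)

Put $u=\beta/8\ge\epsilon/32$. We first show that every bounded function $\phi$ on $\Theta^T$ with influence at most $1$, symmetric or not, satisfies

$$\mathbb E\Big[\big(\mathbb E[e^\phi\mid Z]\big)^{-u}\Big]\le\frac1{\mathbb E[e^{u\phi}]}.\tag{6}$$

We keep $\beta$ fixed and use induction on the number of coordinates.

*One coordinate.* Both sides scale in the same way when a constant is added to $\phi$, so assume $\mathbb E\phi=0$. Then $|\phi|\le1$ and $v:=\mathbb E\phi^2\le1/4$. For $|x|\le1$,

$$1+x+x^2/e\le e^x\le1+x+x^2 .$$

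This gives $\mathbb Ee^{\pm u\phi}\le1+u^2v$ and $\ln\mathbb Ee^\phi\ge\ln(1+v/e)\ge v/3$. Hence $(\mathbb Ee^\phi)^{-u}\le e^{-uv/3}\le1-uv/4$. The left side of (6) equals

$$(1-\beta)\,\mathbb Ee^{-u\phi}+\beta\,(\mathbb Ee^\phi)^{-u}\le1+u^2v-\frac{\beta uv}4=1-u^2v\le\frac1{\mathbb Ee^{u\phi}} .$$

*Inductive step.* Write $\omega=(\omega',\theta)$, and let $Z'$ be the observation of $\omega'$. For a positive function $h$ of $\theta$, write $\|h\|_u=(\int h^u\,dP)^{1/u}$.

Given $Z'$, the function $\theta\mapsto\ln\mathbb E[e^{\phi(\omega',\theta)}\mid Z']$ has oscillation at most $1$. The one-coordinate case therefore gives

$$\mathbb E\Big[\big(\mathbb E[e^\phi\mid Z]\big)^{-u}\,\Big|\,Z'\Big]\le\big\|\mathbb E[e^{\phi(\omega',\cdot)}\mid Z']\big\|_u^{-u}\le\Big(\mathbb E\big[\|e^{\phi(\omega',\cdot)}\|_u\,\big|\,Z'\big]\Big)^{-u}.$$

The last step uses the concavity of $\|\cdot\|_u$ for $0<u\le1$, which is the reverse Minkowski inequality.

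The function $\phi'(\omega')=\ln\|e^{\phi(\omega',\cdot)}\|_u$ has influence at most $1$, and $\mathbb Ee^{u\phi'}=\mathbb Ee^{u\phi}$. Applying the inductive hypothesis to $\phi'$ proves (6).

*Application.* Put $\kappa=\epsilon^2/(100\ln(1/\delta))$ and $\phi=\min\{f-q,0\}/\kappa$. This function is symmetric, has influence at most $1$, and satisfies $\mathbb Ee^{u\phi}\ge\delta$.

Let $H(m)=\mathbb E[(\mathbb E[e^\phi\mid Y_m])^{-u}]$. By Jensen's inequality, $H$ is nonincreasing. Since $\Pr\{K\le k\}\ge1/2$, inequality (6) gives $H(k)/2\le\mathbb E[H(K)]\le1/\delta$. By Markov's inequality, with probability at least $1-\delta$,

$$\mathbb E[e^\phi\mid Y]\ge(\delta^2/2)^{1/u}\ge\delta^{96/\epsilon}.$$

On the other hand, $\mathbb E[e^\phi\mid Y]\le\Pr\{f\ge q-\epsilon\mid Y\}+e^{-\epsilon/\kappa}$, and $e^{-\epsilon/\kappa}=\delta^{100/\epsilon}$. The lemma follows because $\delta^{96/\epsilon}\ge3\delta^{100/\epsilon}$. ∎

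## Appendix D. Consequences and Tightness (Section 6)

### D.1 Concentrated requirements (Corollary 1)

We verify condition 3 of Theorem 1 with $r=0$. Fix $\delta$, $\epsilon$ and $0<\xi\le\delta$. Let $o_0$ be the upper $\xi$-quantile of $O^\star$, and use it as the level of the population. For every other large group, put $o_g=(\mathbb EO_g-\xi)_+$.

By Chebyshev's inequality and Lemma 1, the following holds with probability tending to one, uniformly over instances: every other large group has $O_g\ge o_g$, and the conclusion of Lemma 1(b) is true. Since $\Pr\{O^\star\ge o_0\}\ge\xi$, for large $T$ some path in this event also has $O^\star\ge o_0$. On that path, the assignment attaining $O^\star$ has $S_g\le0$ for every large group. Hence $\Gamma(o)\le\epsilon$.

For large $T$, Chebyshev's inequality also gives $q_g(\delta)\le o_g+2\xi$ for the other large groups. The upper $\delta$-quantile of the population's requirement is at most $o_0$ if that requirement is $O^\star$. It is at most $o_0+\xi$ if the requirement is $\mathbb EO^\star$. By equicontinuity, $\Gamma_\delta$ exceeds $\epsilon$ by at most a quantity that tends to zero with $\xi$. Let $\xi$ and $\epsilon$ tend to zero. ∎

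### D.2 Instances where adaptivity helps (Proposition 1)

Both instances have disjoint, equally likely groups, single-person cases, and the shortfall of Example 1. Location 1 has capacity $T/2$ and score $1$. Location 2 has capacity $T$ and score $0$. Put $h(x)=\min\{1,x_+\}$.

Every requirement lies between the *base value* $\frac12-\gamma$ and the *top value* $\frac12+\frac\gamma3$. If each requirement takes its top value with probability greater than $\delta$, then $\Gamma_\delta=\gamma/3$. This is because the group averages have mean at most $\frac12$ under any lottery in $\Pi$, and an even split attains $\frac12$ for all groups.

Both algorithms send each of the first $(1-\gamma)T$ cases to location 1 with probability $\frac12$. Afterwards they use location 1 at an expected rate of at most $\frac12$. Sampling noise and the capacity limit therefore change each group average by $o(1)$ in probability.

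(a) Put $n=1/(2\gamma)$, and mark each case independently with probability $Gn^2/T$. Let $K_g$ be the number of marked members of group $g$. Define its *deficit* $d_g=(n^2-K_g)_+/n$, and let $\bar d$ be the average deficit. Set

$$O_g=\tfrac12-\gamma+\tfrac43\gamma\,h(d_g-16)\,h(3-\bar d).$$

Replacing one arrival changes each of $d_g$ and $\bar d$ by at most $1/n$. The influence is thus at most $6\gamma^2$.

As $T\to\infty$, the $K_g$ converge to independent Poisson variables with mean $n^2$, for which $\mathbb Ed_g\le\frac12$. The top value occurs if $17\le d_g\le18$ and $\frac1G\sum_{l\ne g}d_l\le1$, since then $\bar d\le2$. By the central limit theorem, the first event has probability at least an absolute constant once $n$ is large. By Markov's inequality, the second has probability at least $\frac12$. The two are independent in the limit, which gives the constants $\delta_0$ and $\gamma_0$.

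At time $(1-\gamma)T$, call a group *alive* if its deficit so far exceeds $16$. Deficits can only decrease, so every other group ends at the base value. There are two cases.

- At most $G/4$ groups are alive. The algorithm sends their later members to location 1 with probability $1$, and all other later cases with probability $\frac13$. The limiting averages are $\frac12+\frac\gamma2$ and $\frac12-\frac\gamma6$, which exceed the requirements.
- More than $G/4$ groups are alive. The algorithm continues with probability $\frac12$. The current average deficit exceeds $4$, so all requirements end at the base value unless more than $Gn$ marked cases still arrive. Their expected number is $Gn/2$. By Fact 2, this has probability at most $e^{-Gn/6}=e^{-G/(12\gamma)}$.

(b) Write $\delta=e^{-5z^2}$ with $z\ge1$. Call the groups $A$ and $B$, and put $\Delta=(N_A-N_B)/\sqrt T$. Set

$$O_A=\tfrac12-\gamma+\tfrac43\gamma\,h(\Delta/z-1),\qquad O_B=\tfrac12-\gamma+\tfrac43\gamma\,h(-\Delta/z-1).$$

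The influence is at most $3\gamma/\sqrt T$. Each top value has limiting probability $\Phi(-2z)>e^{-5z^2}$, where $\Phi$ is the standard normal distribution function.

At time $(1-\gamma)T$, the algorithm picks the group that is larger so far, breaking ties arbitrarily. From then on it sends exactly that group's members to location 1. The limiting averages are $\frac12+\frac\gamma2$ and $\frac12-\frac\gamma2$. These exceed both requirements unless the other group finishes ahead by more than $z\sqrt T$. By Hoeffding's inequality for the last $\gamma T$ arrivals, this has probability at most $e^{-z^2/(2\gamma)}=\delta^{1/(10\gamma)}$. ∎

### D.3 General anonymous losses (Theorem 4)

Distances are in the maximum norm, and $o(1)$ terms depend only on the parameters listed in the theorem. Let $\mathcal K$ be the set of mean outcomes $\mathbb E\sum_j\pi_j(\theta)v(\theta,j)$ for $\pi\in\Pi$. Fix an $\epsilon$-net of $[0,1]^d$ with $n$ points. Let $\mathcal N$ be the set of net points within $2\epsilon$ of $\mathcal K$.

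For a net point $y\notin\mathcal N$, apply Lemma 1(b) with $\rho=1$ to $2d$ copies of the population, with shortfalls $\pm(y_i-v_i(\theta,j))$. The fluid gap is the distance from $y$ to $\mathcal K$, which exceeds $2\epsilon$. So, with probability $1-o(1)$, no assignment has an outcome within $\epsilon$ of any such $y$. Call a path *typical* if this holds. On a typical path, every outcome is within $\epsilon$ of $\mathcal N$.

For $y\in\mathcal N$, define the symmetric event $B_y=\{\Lambda(\omega,y)>r+2\epsilon\}$. Suppose that $\Pr(B_y)\ge\delta$ for all $y\in\mathcal N$.

Fix the prefix $Y$, with $k=\lfloor\epsilon T\rfloor$, and the seed. The algorithm's outcomes on any two completions differ by at most $\epsilon$. If some completion is typical, there is therefore a point $y\in\mathcal N$ within $2\epsilon$ of the outcome on every completion. Every completion in $B_y$ then has loss greater than $r$. Otherwise all completions are atypical. In either case, the path is atypical or has loss greater than $r$ with conditional probability at least $\min_{y\in\mathcal N}\Pr(B_y\mid Y)$. Lemma 4 gives

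$$\Pr\{\Lambda(\omega,x)>r\}\ge\frac{\delta^{130n/\epsilon}}{8n}-o(1).$$

For $\delta'=\delta^{130n/\epsilon}/(16n)$ and large $T$, this contradicts the hypothesis.

Hence some $y\in\mathcal N$ has $\Pr(B_y)<\delta$. Choose $\pi\in\Pi$ whose mean outcome is within $2\epsilon$ of $y$, and run the static policy for $\pi$. By the capacity argument of Appendix B, with probability $1-o(1)$ all but $T^{2/3}$ cases receive their wanted locations. By Hoeffding's inequality, the outcome is then within $3\epsilon$ of $y$ with probability $1-o(1)$. Outside $B_y$, such an outcome has loss at most $r+5\epsilon$. The failure probability is at most $\delta+o(1)$, which is at most $2\delta$ for large $T$. ∎
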